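\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{ex}[dfn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\A}{\mathbb A}\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}\newcommand{\N}{\mathfrak N}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}\newcommand{\pp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}\newcommand{\bw}{\mathbf w}
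\newcommand{\bk}{\mathbf k}\newcommand{\bl}{\mathbf l}
\newcommand{\bP}{\mathbf P}\newcommand{\ii}{\mathrm i}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\M}{\mathrm M}
\newcommand{\Her}{\mathrm{Her}}\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\Si}{\mathrm{Si}}\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Hom}{Hom}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Hermitian Klingen--Eisenstein series of arbitrary weight]{Primitive Fourier Coefficients of Hermitian Klingen--Eisenstein Series of Arbitrary Weight and Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a formula for the primitive Fourier coefficients of the Klingen--Eisenstein series on $\mathrm U_{n,n}$ attached to a holomorphic cusp form on $\mathrm U_{r,r}$ over a CM field. It is an identity of meromorphic functions of the parameter $s$, and it holds for every weight, level and Hecke character. At the point $s=\mu/2$, where $\mu$ is the scalar part of the weight, it gives a corrected form of a formula of Takeda for all $\mu\ge n+r$, with no excluded weight and no hypothesis on $L$-values. For $\mu<n+r$ it gives the primitive coefficients of a holomorphic form when the character is conjugate self-dual, and we show that no holomorphic leading term occurs otherwise.
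\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

For Siegel modular forms, the Fourier coefficients of a Klingen--Eisenstein series are governed by Rankin convolutions of the inducing cusp form with theta series. This goes back to Mizumoto \cite{Miz} and B\"ocherer \cite{Bo1}, and the relation is simplest for the primitive coefficients of \cite{BR}. Related calculations appear in Ikeda's study of Fourier--Jacobi coefficients \cite{Ike} and in the work of Skinner--Urban \cite{SU} and Liu \cite{Liu}.

The closest earlier result is due to Takeda \cite[Theorem~4.5]{Tak}, who stated such a formula for $\mathrm U_{n,n}$ over a CM extension $E/F$. It concerns the single point $s=\mu/2$ and assumes that
\begin{itemize}
\item $\mu\ge n+r$;
\item the level is prime to $2$ and to the discriminant of $E/F$, and the Hecke character $\chi$ is unramified;
\item the standard $L$-function is finite and nonzero at $1$, if $\mu=n+r$ and $n=r+1$;
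\item the following case does not occur, where $\chi_0=\chi|_{\A_F^\times}$:
\end{itemize}
\begin{equation}\label{eq:exc}
F=\Q,\qquad \mu=n+r+1,\qquad \chi_0=\chi_{E/F}^{\mu}.
\end{equation}
This paper removes all of these assumptions, as well as the restriction to one value of $s$.

Let $1\le r<n$ and $G_m=\mathrm U_{m,m}$. Let $f$ be a vector-valued holomorphic cusp form on $G_r$, of any principal level $\N$, which generates an irreducible representation. Let $[f]^n(s)$ be its Klingen--Eisenstein series on $G_n$ with respect to a Hecke character $\chi$ modulo $\N$. For general $s$, the $T$-th Fourier term of $[f]^n(s)$ is $e^{2\pi\ii\tr(TZ)}$ times a function of $Y=\operatorname{Im}Z$. We define $A_{\Kl}(\gamma,T,s)$ as the limit of this function for $Y^{-1}\to0$, at the cusp $\gamma$. For a holomorphic form this is the usual coefficient. We define $A_{\Si}(\gamma,T,s)$ in the same way from the Siegel Eisenstein series of degree $n$. Let $C(s,f)$ be the explicit quotient of $L$-functions in \eqref{eq:C}.

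\begin{thmA}
For every cusp representative $\gamma$ and every positive definite $T$ which is integral at $\gamma$, the limit $A_{\Kl}(\gamma,T,s)$ exists, locally uniformly outside a discrete set of $s$, and is meromorphic on $\C$. Moreover
\[
C(s,f)\,A_{\Kl}^{\prim}(\gamma,T,s)
=A_{\Si}^{\prim}(\gamma^\circ,T,s)\,\bigl(\Phi_{\gamma,T}(s),f^\dagger\bigr)_{G_r}.
\]
\end{thmA}

Here $\gamma^\circ$ differs from $\gamma$ only at the primes dividing $\N$. The form $\Phi_{\gamma,T}(s)$, defined in Subsection~\ref{ss:local}, is a finite sum of products of theta series and Siegel Eisenstein series on $G_r$. In Theorem~A the scalar weight $\mu_v$ may be any integer and may depend on the infinite place $v$. In parallel weight it specializes as follows. Put $e_\N(s)=\prod_{v\mid\N}(1-q_v^{\mu-2s})$, and let $\bk_v,\bl_v$ be the partitions which describe the vector part of the weight.

\begin{thmB}
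Suppose that $\mu_v=\mu\ge1$ for all infinite $v$.
\begin{enumerate}
\item Let $\mu\ge n+r$. Then $[f]^n(s)$ and the four factors in Theorem~A are regular at $\mu/2$, so the formula holds between their values. Outside the case \eqref{eq:exc}, the forms $[f]^n(\mu/2)$ and $\Phi_{\gamma,T}(\mu/2)$ are holomorphic. In the case \eqref{eq:exc}, $[f]^n(\mu/2)$ is nearly holomorphic, and the formula holds for the coefficients of its holomorphic part.
\item Let $\ell(\bk_v)+\ell(\bl_v)\le\mu<n+r$ for all $v$, and let $\chi_0=\chi_{E/F}^\mu$. Then $e_\N(s)C(s,f)[f]^n(s)$ is regular at $\mu/2$. Its value is a holomorphic form, with primitive coefficients
\[
\Bigl[e_\N(s)A_{\Si}^{\prim}(\gamma^\circ,T,s)\bigl(\Phi_{\gamma,T}(s),f^\dagger\bigr)_{G_r}\Bigr]_{s=\mu/2}.
\]
\item Let $\mu<n+r$ and $\chi_0\ne\chi_{E/F}^\mu$. Then the leading Laurent coefficient of $[f]^n(s)$ at $\mu/2$ is not a holomorphic form.
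\end{enumerate}
\end{thmB}

The bound on the lengths in (2) is a standing assumption of \cite{Tak}. If $F=\Q$ and $\chi$ is unramified, then $\chi_0=\chi_{E/F}^\mu$ automatically, so (1) and (2) cover every $n>r$. We do not decide when the value in (2) is nonzero, or when the value in the case \eqref{eq:exc} is holomorphic. Theorem~A applies to all Laurent coefficients regardless, and so it determines $A_{\Kl}$ even where $C(s,f)$ vanishes.

Our definitions differ from those of \cite{Tak} in three respects. First, the M\"obius sum carries a weight factor. Second, the dependence on the cusp at the primes dividing $\N$ is placed in $\Phi_{\gamma,T}$ rather than in the Siegel coefficient. Subsection~\ref{ss:examples} shows that the formula is false without either of these two changes. Third, the archimedean polynomial need not be pluriharmonic in the theta variable, so the finite sum defining $\Phi_{\gamma,T}$ involves several $K$-types at the infinite places as well. The archimedean constant is recomputed here.

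The plan of applying M\"obius inversion to a pullback kernel is taken from \cite{Bo1,Tak}. The main new step concerns the archimedean Fourier--Jacobi integral. We show that it converges in the Schwartz topology as $Y^{-1}\to0$, locally uniformly in $s$. This allows the limit to be taken after analytic continuation, where the Rankin convolution diverges. The regularity statements needed for Theorem~B are proved by the method which Weissauer \cite{Wei} used for Siegel modular forms of level one.

Section~\ref{s:pre} introduces the Eisenstein series and differential operators. Section~\ref{s:pull} gives the pullback formula for all $s$. Theorem~A is proved in Section~\ref{s:prim}, and Theorem~B in Section~\ref{s:hol}.

\subsection*{Notation}
The field $F$ is totally real of degree $d$, and $E/F$ is a CM extension with quadratic character $\chi_{E/F}$. The sets of finite and infinite places of $F$ are $\bh$ and $\ba$. We write $\A=\A_F=\A_\bh\times\A_\infty$, and fix a CM type, so that $E_v=\C$ for $v\in\ba$. For $v\in\bh$, let $\OO_v$ be the maximal order of $E_v=E\otimes_FF_v$, and let $q_v$ be the order of the residue field of $F_v$. We put $X^*={}^t\overline X$ and $T[X]=X^*TX$, and write $1$ for identity matrices. Let $\psi$ be the character of $\A/F$ with $\psi_v(x)=e^{2\pi\ii x}$ for $v\in\ba$, and put $\be(X)=e^{2\pi\ii\tr X}$. Traces of archimedean tuples are summed over $\ba$. For a group $H$ over $F$, put $[H]=H(F)\backslash H(\A)$. We write $\ell(\lambda)$ for the length of a partition $\lambda$.

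On $\Her_m(\C)$ we use Lebesgue measure in the real coordinates on and above the diagonal. For $v\mid\N$ we give $\Her_n(\N\OO_v)$ volume one, and we choose the other local measures so that $[\Her_n]$ has volume one.

\section{Preliminaries}\label{s:pre}

\subsection{Unitary groups and automorphic forms}
Let $G_m$ be the unitary group of $w_m=\sm{0&-1\\1&0}\in\GL_{2m}(E)$. Put $t(a)=\diag(a,a^{*-1})$ and $n(B)=\sm{1&B\\0&1}$. For $v\in\bh$ let $K_{m,v}=G_m(F_v)\cap\GL_{2m}(\OO_v)$. For $v\in\ba$ let $K_{m,v}$ be the stabilizer of $\ii$ in the Hermitian upper half space. Put $K_m=K_{m,\bh}K_{m,\infty}=\prod_vK_{m,v}$. For a nonzero ideal $\N\subset\OO_F$, let $K_m(\N)=\prod_{v\in\bh}K_{m,v}(\N)$ be the principal congruence subgroup. Each $K_{m,v}$ has volume one, and the half space carries the measure $\det(Y)^{-2m}dX\,dY$.

For $g=\sm{A&B\\C&D}$ at an infinite place, put $j(g,Z)=CZ+D$ and $j'(g,Z)=\overline C\,{}^tZ+\overline D$. Then
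\[
\det j'=\det j/\det g,\qquad d(gZ)={}^tj'^{-1}\,dZ\,j^{-1}.
\]

For $v\in\ba$ fix integers $\kappa_v,\nu_v$ and partitions $\bk_v,\bl_v$ of length at most $r$. Put
\[
\mu_v=\kappa_v+\nu_v,\qquad d_v=|\bk_v|+|\bl_v|,\qquad \alpha_v=s+\mu_v/2,\qquad\beta_v=s-\mu_v/2 .
\]
We omit the index $v$ when working at one place. With $S_\lambda$ the Schur functor, put $V_m=\bigotimes_vS_{\bk_v}(\C^m)\otimes S_{\bl_v}(\C^m)$. For possibly rectangular matrices $a,b$, put $\sigma(a,b)=S_{\bk}(a)\otimes S_{\bl}(b)$. Let $\rho_m$ be the tensor product over $\ba$ of the representations $\det(a)^{\kappa}\det(b)^\nu\sigma(a,b)$ of $\GL_m(\C)^2$. The last $r$ coordinates give an inclusion $V_r\subset V_m$ for $m\ge r$. We abbreviate $\rho_m(g)=\rho_m(j(g,\ii),j'(g,\ii))$.

A function $H:G_m(\A)\to V_m$ has \emph{weight} $\rho_m$ if $H(gk)=\rho_m(k)^{-1}H(g)$ for $k\in K_{m,\infty}$. We then put $H(Z,g)=\rho_m(g_\infty)H(g_\infty g)$ for $Z=g_\infty\ii$ and $g\in G_m(\A_\bh)$. This function is holomorphic in $Z$ if and only if $H$ is killed by the antiholomorphic tangent space $\pp^-$. It is \emph{nearly holomorphic}, that is, a polynomial in the entries of $Y^{-1}$ with holomorphic coefficients, if and only if $H$ is killed by a power of $\pp^-$ \cite[\S13]{Sh4}. The constant term of this polynomial is the \emph{holomorphic part}.

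Fix a nonzero holomorphic cusp form $f$ of weight $\rho_r$ and level $K_r(\N)$, whose coordinates generate an irreducible representation $\pi$. Fix a unitary Hecke character $\chi$ of $E$, of conductor dividing $\N\OO_E$, with $\chi_v(z)=(z/|z|)^{\kappa_v-\nu_v}$ for $v\in\ba$. Put $\eta_s(x)=\chi(\bar x)|x|_{\A_E}^s$.

For $h\in G_r$ put $h^\natural=\sm{0&1\\1&0}h\sm{0&1\\1&0}$. Put $f^\natural(h)=\chi(\det h)f(h^\natural)$ and $f^\dagger=\overline{f^\natural}$. For a $\Hom(V_r,V_n)$-valued function $\Phi$ of moderate growth on $[G_r]$, the Petersson pairing is
\[
(\Phi,f^\dagger)_{G_r}=\int_{[G_r]}\Phi(h)f^\natural(h)\,dh\in V_n .
\]
For archimedean $h$, put $\rho_r'(h)=\det(j)^\kappa\det(j')^\nu\sigma({}^tj',{}^tj)$, where $j=j(h,\ii)$ and $j'=j'(h,\ii)$. For $k\in K_{r,\infty}$ we have $j(k^\natural,\ii)=\overline{j'(k,\ii)}$, and hence $f^\natural(hk)=\rho_r'(k)f^\natural(h)$.

\subsection{Eisenstein series}
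Let $P_{n,r}$ be the standard parabolic subgroup of $G_n$ with Levi factor $\GL_{n-r/E}\times G_r$ and unipotent radical $U_{n,r}$. We regard $G_r$ as a subgroup of $G_n$ through the last $r$ coordinates. A \emph{section of weight $\rho_n$} at $s$ is a smooth function $\Psi$ of weight $\rho_n$ such that
\[
\Psi\bigl(t(\diag(a,1))ug\bigr)=\eta_s(\det a)\Psi(g)\qquad(a\in\GL_{n-r}(\A_E),\ u\in U_{n,r}(\A)),
\]
and such that the coordinates of $f_g:h\mapsto\Psi(hg)$ belong to $\pi$ for each $g\in G_n(\A_\bh)$. Let $Z_*$ and $Y_*$ denote the lower right blocks of degree $r$.

\begin{lem}\label{lem:K}
Each $f_g$ is holomorphic with values in $V_r$, and
\[
\Psi(Z,g)=\prod_{v\in\ba}(\det Y_v/\det Y_{*,v})^{\beta_v}f_g(Z_*,1).
\]
\end{lem}
\begin{proof}
Let $k_\theta\in K_{r,v}$ satisfy $j=j'=e^{\ii\theta}$, and put $N_0=r\mu_v+d_v$. The eigenvalues of $k_\theta$ on $\pi$ are $e^{-\ii N\theta}$ with $N\ge N_0$, and vectors with $N=N_0$ are killed by $\pp_v^-$. The eigenvalues of $\rho_n(k_\theta)$ are $e^{\ii N\theta}$ with $N\le N_0$, and $V_r$ is the subspace on which equality holds at every $v$. This proves the first assertion. The second follows from the Iwasawa decomposition.
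\end{proof}

The series $E_n(g,s;\Psi)=\sum_{\delta\in P_{n,r}(F)\backslash G_n(F)}\Psi(\delta g,s)$ converges for large $\Re s$ and continues meromorphically \cite{MW}. Its unitary axis is $2\Re s=n+r$. Let $\Psi_f$ be the $K_n(\N)$-invariant section of weight $\rho_n$ which is supported on $P_{n,r}(\A)K_n(\N)K_{n,\infty}$ and restricts to $f$ on $G_r(\A)$. We put $[f]^n(s)=E_n(\,\cdot\,,s;\Psi_f)$.

We also use these definitions with $r=0$ and empty partitions, and then speak of Siegel sections of \emph{scalar weight}. The full space induced from $\eta_s\circ\det$ on $P_{m,0}$ is denoted $I_m(s,\chi)$. For $f=1$ we write the section $\Psi_f$ as $\varepsilon_m=\prod_v\varepsilon_{m,v}$, and its Eisenstein series as $E_m(s)$. At an infinite place we have $\varepsilon_{m,v}(x)=J_x(\ii)$, where
\[
J_x(\cZ)=\det(x)^\nu\det j(x,\cZ)^{-\mu}\,|\det j(x,\cZ)|^{-2\beta}.
\]

\subsection{Differential operators}
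We use operators of the type studied in \cite{Ibu,TakD}, with the complex weight $\alpha$ in place of $\mu$, as in \cite{Bo2}. Fix $v\in\ba$, and write matrices of degree $n+r$ in blocks of sizes $n$ and $r$. Put
\[
Q(R)=\sigma(R_{12},{}^tR_{21})\qquad(R\in\M_{n+r}(\C)).
\]
Let $Q=\sum_\lambda Q_\lambda$ be its decomposition into the isotypic components of the polynomial ring under $\GL_{n+r}\times\GL_{n+r}$. Define
\[
\bP_s=(-2\pi\ii)^{d_v}\sum_\lambda\frac{Q_\lambda}{(\alpha)_\lambda},\qquad
(\alpha)_\lambda=\prod_i\prod_{j=1}^{\lambda_i}(\alpha-i+j).
\]
By the Littlewood--Richardson rule, $\ell(\lambda)\le\ell(\bk)+\ell(\bl)$ for each $\lambda$ that occurs. Hence $\bP_s$ is regular at $s=\mu/2$ if $\ell(\bk)+\ell(\bl)\le\mu$.

Let $\bP_s(\partial)$ be the holomorphic operator with $\bP_s(\partial)\be(R\cZ)=\bP_s(R)\be(R\cZ)$. Put $\Gamma_m(\alpha)=\pi^{m(m-1)/2}\prod_{i=0}^{m-1}\Gamma(\alpha-i)$. In degree $m=n+r$ we have the Laplace transform \cite[Lemma~XI.2.3]{FK}
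\[
\int_{R>0}e^{-\tr(Ry)}Q_\lambda(R)\det(R)^{\alpha-m}dR=\Gamma_m(\alpha)(\alpha)_\lambda\det(y)^{-\alpha}Q_\lambda(y^{-1}).
\]
It gives $\bP_s(\partial)\det(\cZ)^{-\alpha}=\det(\cZ)^{-\alpha}Q(\cZ^{-1})$. Locally, $J_x$ is $\det(C\cZ+D)^{-\alpha}$ times an antiholomorphic function, where $(C,D)$ is the lower half of $x$. Therefore
\[
\bP_s(\partial)J_x(\cZ)=J_x(\cZ)\,Q(\Xi(x,\cZ)),\qquad \Xi(x,\cZ)=(C\cZ+D)^{-1}C,
\]
first for invertible $C$ and then by continuity. Put $\varphi_v(x,s)=J_x(\ii)Q(\Xi(x,\ii))$.

Let $\iota:G_n\times G_r\to G_{n+r}$ be the standard diagonal embedding. From $d\log\det j=\tr(\Xi\,d\cZ)$ we obtain
\[
\Xi(xx',\cZ)=j(x',\cZ)^{-1}\,\Xi(x,x'\cZ)\,{}^tj'(x',\cZ)^{-1}+\Xi(x',\cZ).
\]
For $x'=\iota(g,h)$ and $\cZ=\ii$ the last term is block diagonal, so it does not affect $Q$. Thus
\begin{equation}\label{eq:cov}
\rho_n(g)\,\varphi_v(x\iota(g,h),s)\,\rho_r'(h)=\det(\operatorname{Im}\cZ)^{\beta}\,\bP_s(\partial)J_x(\cZ)
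\quad\text{at }\cZ=\diag(g\ii,h\ii).
\end{equation}

\section{Pullback formula}\label{s:pull}

In this section $n=r$ is also allowed. Put
\[
\xi=\begin{pmatrix}1&0\\S&1\end{pmatrix}\in G_{n+r}(F),\qquad S=\begin{pmatrix}0&e\\{}^te&0\end{pmatrix},\qquad e=\begin{pmatrix}0\\1_r\end{pmatrix}\in\M_{n,r}.
\]
For $v\in\bh$ put $\varphi_v(x,s)=\varepsilon_{n+r,v}(x\xi^{-1},s)$. Then $\varphi=\bigotimes_v\varphi_v$ lies in $I_{n+r}(s,\chi)\otimes\Hom(V_r,V_n)$. Let $\cE(g,h,s)$ be the value of its Eisenstein series at $\iota(g,h)$.

\subsection{Local pullback integrals}
For $k\in K_{n,v}$, $h\in G_r(\A)$ and large $\Re s$, put
\[
Z_v(k,h)=\int_{G_r(F_v)}\varphi_v(\xi\iota(k,y^\natural),s)\,\chi_v(\det y)f(hy)\,dy .
\]
For finite $v\nmid\N$ this is the spherical doubling integral, and
\begin{equation}\label{eq:unr}
Z_v(k,h)=L_v(s-r+\tfrac12,f,\chi)\prod_{a=0}^{2r-1}L_v(2s-a,\chi_0\chi_{E/F}^a)^{-1}f(h).
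\end{equation}
Here $L_v(\,\cdot\,,f,\chi)$ is the twisted standard Euler factor \cite{Sh3,TakP}. For our purposes \eqref{eq:unr} may be taken as its definition.

\begin{prop}\label{prop:loc}
\textup{(1)} For $v\mid\N$, we have $Z_v(k,h)=0$ unless $k\in P_{n,r}(F_v)K_{n,v}(\N)$, and $Z_v(1,h)=\vol(K_{r,v}(\N))f(h)$.

\textup{(2)} For $v\in\ba$, we have $Z_v(1,h)=c_v(s)f(h)$, where
\[
c_v(s)=2^{r(r+1)-2rs-d_v}\,\pi^{r^2}\prod_{1\le i,j\le r}(\alpha_v+k_{v,i}+l_{v,j}+1-i-j)^{-1}.
\]
\end{prop}
\begin{proof}
(1) Compare \cite[Proposition~3.4]{Tak}. Let $\Lambda(x)$ be the lattice of integral vectors in the row space of the lower half of $x$. If $\varphi_v(x,s)\ne0$, then $\Lambda(x)\equiv\Lambda(\xi)\pmod\N$. Let $x=\xi\iota(k,y^\natural)$, and let $U_0\subset\OO_v^{2n}$ be the integral part of the isotropic row space fixed by $P_{n,r}$. The projection of $\Lambda(\xi)$ to $\OO_v^{2r}$ is onto, with kernel $U_0$. By Nakayama's lemma the projection of $\Lambda(x)$ is onto too, and its kernel is $U_0k$. Hence $U_0k\equiv U_0$. Writing $U_0k$ as a graph over $U_0$, we get $U_0k=U_0\bar u$ with $\bar u\equiv1\pmod\N$ in the opposite unipotent radical. This proves the first claim.

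For $k=1$, the lattice $\Lambda(x)/U_0$ is the integral part of the graph of $y$, after a permutation of coordinates. It is congruent to the diagonal only if $y\in K_{r,v}(\N)$. For such $y$ the integrand is $f(h)$.

(2) The integrand is right $K_{r,v}$-invariant by \eqref{eq:cov}. Take $y=n(x)t(V^{1/2})$, and put $W=x+\ii V$ and $N=1+\ii W^*$. Multiplying out at the point $(\xi\iota(1,y^\natural),\ii)$ gives
\[
\det j=\det(NV^{-1/2}),\qquad \Xi_{12}=eN^{-1}V^{1/2},\qquad\Xi_{21}=V^{1/2}N^{-1}\,{}^te .
\]
The function $H(W)=\rho_r(y)f(hy)$ is holomorphic, and
\[
Z_v(1,h)=\int\Bigl(\frac{\det V}{|\det N|^2}\Bigr)^\beta\rho_r\bigl(N^{-1}V,{}^t(VN^{-1})\bigr)H(W)\,\frac{dx\,dV}{\det(V)^{2r}} .
\]
Substitute $W=\ii(1+\zeta)(1-\zeta)^{-1}$. Then $N=2(1-\zeta^*)^{-1}$ and
\[
V=(1-\zeta^*)^{-1}(1-\zeta^*\zeta)(1-\zeta)^{-1}=(1-\zeta)^{-1}(1-\zeta\zeta^*)(1-\zeta^*)^{-1}.
\]
The invariant measure is $2^{r(r+1)}\det(1-\zeta^*\zeta)^{-2r}d\zeta$, with $d\zeta$ Lebesgue measure on $\M_r(\C)$. The integral becomes
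\[
2^{r(r+1)-2rs-d_v}\int_{\zeta^*\zeta<1}\det(1-\zeta^*\zeta)^{\alpha-2r}\sigma\bigl(1-\zeta^*\zeta,{}^t(1-\zeta\zeta^*)\bigr)\widetilde H(\zeta)\,d\zeta,
\]
where $\widetilde H(\zeta)=\rho_r(1-\zeta,1-{}^t\zeta)^{-1}H(W)$ is holomorphic. Averaging over $\zeta\mapsto e^{\ii\theta}\zeta$ replaces $\widetilde H$ by $\widetilde H(0)=f(h)$. The remaining integral is a scalar by Schur's lemma. It equals $\pi^{r^2}\prod_{i,j}(\alpha+k_i+l_j+1-i-j)^{-1}$. This is Harish-Chandra's formula for the formal degree of the holomorphic discrete series \cite{HC}, the constant being fixed by the scalar case $\sigma=1$.
\end{proof}

\subsection{Global pullback formula}
Let $L^{(\N)}$ denote Euler products over the finite $v\nmid\N$, and put
\begin{equation}\label{eq:C}
C(s,f)=\vol(K_r(\N))\prod_{v\in\ba}c_v(s)\cdot
\frac{L^{(\N)}(s-r+\frac12,f,\chi)}{\prod_{a=0}^{2r-1}L^{(\N)}(2s-a,\chi_0\chi_{E/F}^a)} .
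\end{equation}

\begin{thm}\label{thm:pull}
As meromorphic functions of $s$, we have $(\cE(g,\cdot\,,s),f^\dagger)_{G_r}=C(s,f)[f]^n(g,s)$.
\end{thm}
\begin{proof}
Let $\Re s$ be large. The non-open orbits of $G_n\times G_r$ on $P_{n+r,0}\backslash G_{n+r}$ contribute nothing against a cusp form \cite[Fact~19, Proposition~20]{TakP}. The left side is therefore the Eisenstein series on $P_{n,r}$ of
\[
g\longmapsto\int_{G_r(\A)}\varphi(\xi\iota(g,h),s)f^\natural(h)\,dh .
\]
For $p=t(\diag(a,1))uh_0\in P_{n,r}(\A)$, a computation with the lower half of $\xi$ gives
\[
\varphi(\xi\iota(pg,h_0^\natural h),s)=\eta_s(\det a)\chi(\det h_0)^{-1}\varphi(\xi\iota(g,h),s).
\]
Hence this function is a $K_n(\N)$-invariant section of weight $\rho_n$. Its value at $h_0k$, for $k\in K_{n,\bh}$, is obtained by applying the local integrals to $f$ one after another. By \eqref{eq:unr} and Proposition~\ref{prop:loc}, the section is $C(s,f)\Psi_f$.
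\end{proof}

\section{Primitive Fourier coefficients}\label{s:prim}

\subsection{Fourier coefficients and cusp representatives}
As in \cite{Tak}, a \emph{cusp representative} is an element $\gamma\in G_n(\A_\bh)$ with $\gamma_v\in K_{n,v}$ for $v\mid\N$ and $\gamma_v=t(c_v)$ for $v\nmid\N$. Put $c_v=1$ for $v\mid\N$, and let $L\subset E^n$ be the lattice with $L_v=c_v\OO_v^n$. Let $\gamma^\circ$ be obtained from $\gamma$ by replacing $\gamma_v$ by $w_n^{-1}$ for each $v\mid\N$.

Let $T\in\Her_n(E)$ be totally positive definite. We call $T$ \emph{integral} on a lattice $M$ if $T[x]$ lies in the inverse different of $F_v$ for all $x\in M_v$ and all finite $v\nmid\N$. We assume that $T$ is integral at $\gamma$, that is, on $L$. Otherwise the $T$-th Fourier term at $\gamma$ of every form of level $\N$ vanishes.

Let $\cP$ be the poset of lattices $M\supset L$ on which $T$ is integral and which satisfy $M_v=L_v$ for $v\mid\N$. It is finite, and it is the product of the corresponding local posets $\cP_v$. Let $\mathfrak m$ be its M\"obius function. For $M\in\cP$ choose $h_M\in\GL_n(\A_{E,\bh})$ with $h_{M,v}L_v=M_v$ for all $v$, and $h_{M,v}=1$ for $v\mid\N$.

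\begin{dfn}\label{def:prim}
For an automorphic form $H$ of weight $\rho_n$ and level $\N$, put
\begin{gather*}
A_H(Y,\gamma,T)=e^{2\pi\tr(TY)}\rho_n(t(Y^{1/2}))\int_{[\Her_n]}H\bigl(n(B)t(Y^{1/2})\gamma\bigr)\psi(-\tr TB)\,dB,\\
A_H(\gamma,T)=\lim_{Y^{-1}\to0}A_H(Y,\gamma,T),
\end{gather*}
if the limit exists. The \emph{primitive coefficient} with parameter $s$ is
\[
A_H^{\prim}(\gamma,T,s)=\sum_{M\in\cP}\mathfrak m(L,M)\,\eta_s(\det h_M)^{-1}A_H(t(h_M)\gamma,T).
\]
We define $A_H^{\prim}(Y,\gamma,T,s)$ by the same sum. The subscripts $\Kl$ and $\Si$ refer to $H=[f]^n(s)$ and $H=E_n(s)$. For a form obtained by evaluation at $\mu/2$, the parameter is $\mu/2$.
\end{dfn}

If $H$ is nearly holomorphic, then $A_H(Y,\gamma,T)$ is a polynomial in $Y^{-1}$. Thus $A_H(\gamma,T)$ is the Fourier coefficient of the holomorphic part.

\subsection{Theta series and Siegel Eisenstein series}
Consider functions $\cF(h,X)$ on $G_r(\A)\times\M_{n,r}(\A_E)$ which satisfy
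\begin{equation}\label{eq:law}
\cF(n(B)t(a)h,X)=\psi(\tr T[X]B)\,\eta_s(\det a)\,\cF(h,Xa).
\end{equation}
Such a function is determined by its restriction to $K_r$. Put
\[
\Pi(h,s;\cF)=\sum_{\delta\in P_{r,0}(F)\backslash G_r(F)}\ \sum_{X\in\M_{n,r}(E)}\cF(\delta h,X).
\]

Let $\omega$ be the Weil representation of $G_r(\A)$ on $\cS(\M_{n,r}(\A_E))$ attached to $T$ and to a unitary character $\chi_T$ extending $\chi_{E/F}^n$ \cite{Kud}. Thus
\[
\omega(n(B)t(a))\phi(X)=\psi(\tr T[X]B)\,\chi_T(\det a)|\det a|_{\A_E}^{n/2}\phi(Xa).
\]
The theta series $\Theta(h;\phi)=\sum_X\omega(h)\phi(X)$ is left $G_r(F)$-invariant.

Fix a finite-dimensional $K_{r,\bh}$-stable space $\cS_\bh$ of Schwartz functions at the finite places, and an open subgroup $K'\subset K_{r,\bh}$ acting trivially on it. Put $\cS=\cS_\bh\otimes\cS(\M_{n,r}(\C)^\ba)$. Let $\cJ$ be the Fr\'echet space of smooth maps $K_r/K'\to\cS$ which satisfy \eqref{eq:law} for $n(B)t(a)\in K_r$. It does not depend on $s$, and for each $s$ we extend its elements to $G_r(\A)$ by \eqref{eq:law}. Vector-valued functions are treated coordinatewise.

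\begin{lem}\label{lem:cont}
There is a closed discrete set $\Sigma\subset\C$ such that $\Pi(h,s;\cF)$ continues meromorphically to $\C$, with poles in $\Sigma$, for every $\cF\in\cJ$. For $s$ in a compact subset of $\C\setminus\Sigma$ we have $|\Pi(h,s;\cF)|\le\mathsf p(\cF)\|h\|^N$, with a fixed $N$ and a fixed continuous seminorm $\mathsf p$.
\end{lem}
\begin{proof}
Put $\widetilde\cF(h)=\omega(h)^{-1}\cF(h,\cdot)$. By \eqref{eq:law}, this is an $\cS$-valued smooth section of $I=I_r(s-n/2,\chi\chi_T)^{K'}$. Since $\cS$ is nuclear and is a smooth representation of $K_r$, the map $\cF\mapsto\widetilde\cF$ identifies $\cJ$ with the completed projective tensor product $I\widehat\otimes\cS$. The invariance of $\Theta$ gives $\sum_X\cF(\delta h,X)=\Theta(h;\widetilde\cF(\delta h))$. Hence, for large $\Re s$, the functional $\Pi$ is continuous, and
\begin{equation}\label{eq:theta}
\Pi(h,s;\cF)=E(h,s-n/2;\varepsilon)\,\Theta(h;\phi)\qquad\text{if }\widetilde\cF=\varepsilon\otimes\phi ,
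\end{equation}
where $E$ is the Siegel Eisenstein series on $G_r$.

We now use the continuation of Eisenstein series for smooth sections \cite[Theorem~2.2]{Lap}, \cite{BK}. At a fixed level, it states that $\varepsilon\mapsto E(\cdot,s;\varepsilon)$ is a meromorphic family of continuous maps into functions of moderate growth, with bounds locally uniform in $s$. The map $\phi\mapsto\Theta(\cdot\,;\phi)$ satisfies a bound of the same kind. So the right side of \eqref{eq:theta} is a meromorphic family of continuous bilinear forms. It extends to $I\widehat\otimes\cS$ with the stated bound.
\end{proof}

For $B\in\Her_n$ and $X\in\M_{n,r}$, put $\bw(B,X)=\iota(w_nn(B),1)\,t\sm{1&X\\0&1}$. Its lower half is
\begin{equation}\label{eq:rows}
\begin{pmatrix}1&X&B&0\\0&0&-X^*&1\end{pmatrix}.
\end{equation}
For $g\in G_n(F_v)$ and large $\Re s$, define the Fourier--Jacobi integral
\begin{equation}\label{eq:FJ}
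\cF_{v,g}(h,X)=\int_{\Her_n(E_v)}\varphi_v\bigl(\bw(B,X)\iota(g,h),s\bigr)\psi_v(-\tr TB)\,dB .
\end{equation}
Row operations on \eqref{eq:rows} show that it satisfies \eqref{eq:law}. Indeed, right multiplication by $\iota(1,n(B'))$ changes $B$ to $B+XB'X^*$. Right multiplication by $\iota(1,t(a))$ changes $X$ to $Xa$ and contributes $\eta_s(\det a)$. The next lemma is a form of Ikeda's unfolding \cite{Ike}, and holds for any factorizable section in place of $\varphi$.

\begin{lem}\label{lem:unf}
For large $\Re s$,
\[
\int_{[\Her_n]}\cE(n(B)g,h,s)\psi(-\tr TB)\,dB=\Pi\Bigl(h,s;\bigotimes_v\cF_{v,g_v}\Bigr).
\]
\end{lem}
\begin{proof}
Identify $P_{n+r,0}(F)\backslash G_{n+r}(F)$ with the set of maximal isotropic spaces $\Lambda$ of row vectors $(x_1,x_2,y_1,y_2)$. Suppose that the projection of $\Lambda$ to the $x_1$-coordinates is not onto, so that its image kills a column vector $z\ne0$. Then $\iota(n(bzz^*),1)$ fixes $\Lambda$ pointwise for all $b\in\A$, while $b\mapsto\psi(bT[z])$ is nontrivial. Such $\Lambda$ contribute zero.

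If the projection is onto, then $\Lambda\cap\{x_1=0\}$ projects isomorphically onto a maximal isotropic space in the coordinates $(x_2,y_2)$. This determines $\delta\in P_{r,0}(F)\backslash G_r(F)$. Once a representative $\delta$ is chosen, $\Lambda\iota(1,\delta)^{-1}$ has a unique basis of the form \eqref{eq:rows}. Combining the sum over $B$ with the integral gives the lemma.
\end{proof}

\subsection{Local Fourier--Jacobi integrals}\label{ss:local}
First let $v\nmid\N$ be finite. For a lattice $M=a\OO_v^n$, put $\eta(M)=\eta_s(\det a)$, $\cF_{v,M}=\cF_{v,t(a)}$, and
\[
W_v(M)=\int_{\Her_n(E_v)}\varepsilon_{n,v}(w_nn(B)t(a),s)\psi_v(-\tr TB)\,dB .
\]
Put $W_v^{\prim}=\sum_{M\in\cP_v}\mathfrak m(L_v,M)\eta(L_v)\eta(M)^{-1}W_v(M)$. For $k\in K_{r,v}$, let $\cF_v^\circ(k,\cdot)$ be the characteristic function of $\{X:X\OO_v^r\subset L_v\}$.

\begin{prop}\label{prop:fin}
For every finite $v\nmid\N$, including the dyadic and the ramified places,
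\[
\sum_{M\in\cP_v}\mathfrak m(L_v,M)\frac{\eta(L_v)}{\eta(M)}\,\cF_{v,M}=W_v^{\prim}\,\cF_v^\circ .
\]
\end{prop}
\begin{proof}
It suffices to evaluate at $h=1$. In any degree $m$, put $\lambda(a\OO_v^m)=\chi_v(\det a)|\det a|_{E_v}^s$. By the Iwasawa decomposition, the spherical section has the value $\lambda(C\OO_v^m+D\OO_v^m)^{-1}$ at an element with lower half $(C,D)$. For $M=a\OO_v^n$ put $M^\vee=a^{*-1}\OO_v^n$, so that $\lambda(M^\vee)=\eta(M)^{-1}$. The section in $W_v(M)$ thus has the value $\lambda(M+BM^\vee)^{-1}$. By \eqref{eq:rows}, the section in $\cF_{v,M}(1,X)$ has the value $\lambda(\Lambda)^{-1}$, where
\[
\Lambda=\{(x+Xy+Bx',\,y'-X^*x'):x\in M,\ x'\in M^\vee,\ y,y'\in\OO_v^r\}.
\]
Put $N=M+X\OO_v^r$. Projection to the second component gives an exact sequence
\[
0\longrightarrow N+BN^\vee\longrightarrow\Lambda\longrightarrow\OO_v^r+X^*M^\vee\longrightarrow0 ,
\]
and $(\OO_v^r+X^*M^\vee)/\OO_v^r\cong M^\vee/N^\vee$. Hence $\lambda(\Lambda)=\lambda(N+BN^\vee)\eta(N)/\eta(M)$. With $b(N)=\eta(N)^{-1}W_v(N)$, we obtain
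\[
\eta(M)^{-1}\cF_{v,M}(1,X)=b(M+X\OO_v^r).
\]

The lattice $N+BN^\vee$ is unchanged under $B\mapsto B+cxx^*$ for $x\in N$ and $c\in\OO_{F_v}$. So $b(N)=0$ unless $T$ is integral on $N$. By M\"obius inversion there is a function $b^*$ on $\cP_v$ such that $b(N)=\sum_{N'\in\cP_v,\,N'\supset N}b^*(N')$ for every lattice $N\supset L_v$. It satisfies $\eta(L_v)b^*(L_v)=W_v^{\prim}$. Finally,
\[
\sum_M\mathfrak m(L_v,M)\,b(M+X\OO_v^r)=\sum_{N'\supset X\OO_v^r}b^*(N')\sum_{L_v\subset M\subset N'}\mathfrak m(L_v,M)=b^*(L_v)\cF_v^\circ(1,X).\qedhere
\]
\end{proof}

For $v\mid\N$ we put $\cF_v^\circ=\cF_{v,\gamma_v}$.

\begin{lem}\label{lem:ram}
For $v\mid\N$, the restriction of $\cF_v^\circ$ to $K_{r,v}$ is an entire function of $s$, with values in a fixed finite-dimensional space of maps $K_{r,v}/K_{r,v}(\N)\to\cS(\M_{n,r}(E_v))$.
\end{lem}
\begin{proof}
For $k\in K_{r,v}$, the right translate of $\varphi_v$ by $\iota(\gamma_v,k)$ is invariant under $K_{n+r,v}(\N)$. Hence $\cF_v^\circ(k,X)$ depends only on $X$ modulo $\N$. Right multiplication by $n\sm{0&z\\z^*&0}$, with $z\equiv0\pmod\N$, changes $B$ in \eqref{eq:rows} to $B+Xz^*+zX^*$. So $\cF_v^\circ(k,X)=0$ unless $\psi_v(\tr T(Xz^*+zX^*))=1$ for all such $z$, and this confines $X$ to a fixed lattice. For fixed $k$ and $X$, the integral \eqref{eq:FJ} is the Fourier integral, with nondegenerate index $T$, of an entire family of local Siegel sections of degree $n$. Such integrals are entire by Karel's theorem \cite{Kar}.
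\end{proof}

Now let $v\in\ba$. Put $R_{T,X}=\sm{T&TX\\X^*T&T[X]}$, and
\begin{gather*}
\phi_s(X)=\bP_s(R_{T,X})e^{-2\pi\tr T[X]},\qquad \cF_v^\circ(k,X)=\phi_s(X)\rho_r'(k)^{-1}\quad(k\in K_{r,v}),\\
a_v(T,s)=\ii^{-n\mu}\,2^{-n(n-1)-n\beta}(2\pi)^{n\alpha}\Gamma_n(\alpha)^{-1}\det(T)^{\alpha-n}.
\end{gather*}

\begin{prop}\label{prop:arch}
For $Y^{-1}$ sufficiently small, independently of $s$, there are Schwartz functions $\phi_{Y,s}$ with the following properties. They are holomorphic in $s$ away from the poles of $\bP_s$. For large $\Re s$ and $k\in K_{r,v}$,
\[
e^{2\pi\tr(TY)}\rho_n(t(Y^{1/2}))\,\cF_{v,t(Y^{1/2})}(k,X)=a_v(T,s)\,\phi_{Y,s}(X)\rho_r'(k)^{-1}.
\]
As $Y^{-1}\to0$, we have $\phi_{Y,s}\to\phi_s$ in the Schwartz topology, locally uniformly in $s$ away from those poles.
\end{prop}
\begin{proof}
Let $\cR_\beta$ be the Riesz distribution, given for large $\Re\beta$ by $(2\pi)^{n\beta}\Gamma_n(\beta)^{-1}\det(U)^{\beta-n}dU$ on $U>0$. It is an entire family of tempered distributions supported on $U\ge0$, and $\langle\cR_\beta,e^{-2\pi\tr(Uy)}\rangle=\det(y)^{-\beta}$ \cite[\S VII.2]{FK}. Let $\Re s$ be large. Write $\det(-\ii(Z+B))^{-\alpha}$ and $\det(\ii(Z^*+B))^{-\beta}$ as such Laplace transforms. Fourier inversion then gives, as in \cite[\S1]{Sh1},
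\begin{multline}\label{eq:xi}
\int\det(Z+B)^{-\mu}|\det(Z+B)|^{-2\beta}\be(-TB)\,dB\\
=2^{n\beta}a_v(T,s)\bigl\langle\cR_\beta(U),\ \det(1+T^{-1}U)^{\alpha-n}\,\be\bigl((T+U)Z-UZ^*\bigr)\bigr\rangle .
\end{multline}

By \eqref{eq:rows}, we have $\det j(\bw(B,X),\cZ)=\det(Z+B)$ with $Z=(1,X)\cZ(1,X)^*$. For this $Z$ we have $\tr((T+U)Z)=\tr(R_{T+U,X}\cZ)$, while $\be(-UZ^*)$ is antiholomorphic in $\cZ$. Apply $\bP_s(\partial)$ to \eqref{eq:xi}, put $\cZ=\diag(\ii Y,\ii)$, and use \eqref{eq:cov}. After the substitution $U\mapsto U_Y=(2Y)^{-1/2}U(2Y)^{-1/2}$, we obtain the stated identity with
\begin{gather*}
\phi_{Y,s}(X)=\bigl\langle\cR_\beta(U),\ e^{-2\pi\tr U}\,\Upsilon_s(U_Y,X)\bigr\rangle,\\
\Upsilon_s(U,X)=\det(1+T^{-1}U)^{\alpha-n}\,\bP_s(R_{T+U,X})\,e^{-2\pi\tr(T+2U)[X]}.
\end{gather*}

Choose a smooth function $\theta(U)$ with bounded derivatives, equal to $1$ near $\{U\ge0\}$ and supported in $\{U>-1\}$. Then $\theta(U)e^{-2\pi\tr U}$ is a Schwartz function. If $Y^{-1}$ is small, then $U_Y>-T/4$ on its support. On the convex set $\{U>-T/4\}$, each derivative of $\Upsilon_s$ is bounded by $e^{-\pi\tr T[X]}$ times a polynomial in $(U,X)$, locally uniformly in $s$. Inserting $\theta$ therefore defines $\phi_{Y,s}$ as a holomorphic family of Schwartz functions wherever $\bP_s$ is regular.

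By the mean value theorem and the chain rule, each Schwartz seminorm in $(U,X)$ of
\[
\theta(U)e^{-2\pi\tr U}\bigl(\Upsilon_s(U_Y,X)-\Upsilon_s(0,X)\bigr)
\]
is $O(\|Y^{-1}\|)$. The $\cR_\beta$ are equicontinuous for $\beta$ in a compact set. Since $\Upsilon_s(0,X)=\phi_s(X)$ and $\langle\cR_\beta,e^{-2\pi\tr U}\rangle=1$, the convergence follows.
\end{proof}

\begin{dfn}
Put $\cF^\circ=\bigotimes_v\cF_v^\circ$ and $\Phi_{\gamma,T}(h,s)=\Pi(h,s;\cF^\circ)$.
\end{dfn}

The coordinates of $\phi_s$ are polynomials times the Gaussian, so they are $K_{r,v}$-finite for $\omega$. By Lemma~\ref{lem:ram}, we can therefore write $\omega(k)^{-1}\cF^\circ(k,\cdot)=\sum_i\varepsilon_i(k,s)\phi_i$. The sum is finite, the $\phi_i$ are fixed, and the $\varepsilon_i$ are $K_r$-finite sections meromorphic in $s$. By \eqref{eq:theta},
\[
\Phi_{\gamma,T}(h,s)=\sum_i\Theta(h;\phi_i)\,E(h,s-n/2;\varepsilon_i).
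\]
In particular $\Phi_{\gamma,T}$ is meromorphic in $s$.

\subsection{The primitive Fourier coefficient formula}

\begin{proof}[Proof of Theorem A]
We begin with the Siegel series. Lemma~\ref{lem:unf} and Proposition~\ref{prop:arch} also hold for $r=0$. They show that $A_{\Si}(Y,\gamma^\circ,T,s)$ is an Euler product, independent of $Y$, times an entire function of $s$ which tends to $1$. Hence $A_{\Si}(\gamma^\circ,T,s)$ exists and is meromorphic.

For $v\mid\N$, the function $\varepsilon_{n,v}(w_nn(B)w_n^{-1},s)$ is the characteristic function of $\Her_n(\N\OO_v)$. If $\psi_v(\tr TB)$ is nontrivial on this lattice, then both sides of the formula vanish. We may therefore assume that the factor at each $v\mid\N$ is $1$. Since $\mathfrak m$ is multiplicative, for large $\Re s$ we have
\begin{equation}\label{eq:Si}
A_{\Si}^{\prim}(\gamma^\circ,T,s)=\prod_{v\in\ba}a_v(T,s)\prod_{v\in\bh,\ v\nmid\N}W_v^{\prim}.
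\end{equation}

Let $\cF^Y$ be obtained from $\cF^\circ$ by replacing $\phi_s$ by $\phi_{Y_v,s}$ at each infinite place. Take the $T$-th Fourier integral in Theorem~\ref{thm:pull} at the points $t(Y^{1/2})t(h_M)\gamma$, and form the weighted M\"obius sum. By Lemma~\ref{lem:unf}, Propositions~\ref{prop:fin} and~\ref{prop:arch}, and \eqref{eq:Si}, we obtain for large $\Re s$
\begin{equation}\label{eq:finiteY}
C(s,f)A_{\Kl}^{\prim}(Y,\gamma,T,s)=A_{\Si}^{\prim}(\gamma^\circ,T,s)\bigl(\Pi(\cdot\,,s;\cF^Y),f^\dagger\bigr)_{G_r}.
\end{equation}

By Lemma~\ref{lem:ram} and Proposition~\ref{prop:arch}, all the $\cF^Y$ lie in one space $\cJ$. Enlarge the set $\Sigma$ of Lemma~\ref{lem:cont} so that it contains the zeros and poles of $C(s,f)$ and the poles of $[f]^n(s)$, $A_{\Si}^{\prim}$ and $\bP_s$. On $\C\setminus\Sigma$, the map $s\mapsto\cF^Y\in\cJ$ is holomorphic. By Lemma~\ref{lem:cont} and the rapid decay of $f$, both sides of \eqref{eq:finiteY} are holomorphic on this connected set. So \eqref{eq:finiteY} holds on all of it.

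As $Y^{-1}\to0$, we have $\cF^Y\to\cF^\circ$ in $\cJ$, locally uniformly on $\C\setminus\Sigma$. The bound in Lemma~\ref{lem:cont} lets us pass to the limit on the right of \eqref{eq:finiteY}. Hence $A_{\Kl}^{\prim}(Y,\gamma,T,s)$ converges locally uniformly. Its limit satisfies the stated formula, and is therefore meromorphic. The corresponding assertions for $A_{\Kl}$ follow from the finite inversion formula
\[
A_{\Kl}(Y,\gamma,T,s)=\sum_{M\in\cP}\eta_s(\det h_M)^{-1}A_{\Kl}^{\prim}(Y,t(h_M)\gamma,T,s).\qedhere
\]
\end{proof}

The convergence is uniform on small circles around any point. By Cauchy's formula, \emph{each Laurent coefficient of $A_{\Kl}(\gamma,T,s)$ is the Fourier coefficient of the corresponding Laurent coefficient of $[f]^n(s)$.} We use this below without further comment.

\section{The holomorphic point}\label{s:hol}

From now on $\mu_v=\mu\ge1$ for all $v\in\ba$, and we put $p=n-r$. We call $\chi$ \emph{conjugate self-dual} if $\chi_0\circ N_{E/F}=1$. In view of the signs at infinity, this is equivalent to $\chi_0=\chi_{E/F}^\mu$.

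\subsection{Regularity}
In this subsection $r=0$ is allowed, and $\Psi$ is any holomorphic family of sections of weight $\rho_n$ and of fixed level. We use the following results of Langlands.
\begin{itemize}
\item[(E1)] The Laurent coefficients of $E_n(\cdot,s;\Psi)$, and their derivatives, have cuspidal components only along the standard parabolic subgroup with Levi factor $\GL_1^p\times G_r$. Hence each of them vanishes if its constant term along $P_{n,n-1}$ does \cite[I.3.4, II.1.7]{MW}.
\item[(E2)] Eisenstein series induced from square-integrable forms are regular on the unitary axis \cite[VI.2.1]{MW}.
\item[(E3)] For $p=1$, the Eisenstein series and its intertwining operator have the same poles at real $s>(n+r)/2$. These poles are simple, have square-integrable residues, and occur only if $\chi$ is conjugate self-dual \cite[IV.1.11, IV.3.11--12]{MW}.
\end{itemize}

Our induced representation embeds in the one normalized-induced from $\GL_1^p\times G_r$ with exponents $\lambda_i=s-n+i-\frac12$, for $1\le i\le p$. Put $z=\lambda_p=s-r-\frac12$. Let $U(s)$ be the intertwining operator which takes $(\lambda_1,\dots,\lambda_p)$ to $(-\lambda_p,\lambda_1,\dots,\lambda_{p-1})$. It factors as $U(s)=M'(s)M(z)$, where $M(z)$ is the operator for $G_{r+1}$ and $M'(s)$ is an operator for $\GL_p$.

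If $p=1$, then $M'(s)=1$. If $p\ge2$, the local integrals of $M'(s)$ converge for $2\Re s>n+r$. Outside a finite set $S$ of places their product is
\[
L_E^S(2s-n-r,\chi_0\circ N_{E/F})\big/L_E^S(2s-2r-1,\chi_0\circ N_{E/F}).
\]
So $M'(s)$ is regular at real $s$ with $2s\ge n+r+1$, except for at most a simple pole at $2s=n+r+1$ when $p\ge2$ and $\chi$ is conjugate self-dual.

An isotropic $p$-space can contain a given isotropic line, be orthogonal to it without containing it, or not be orthogonal to it. In the constant term along $P_{n,n-1}$, the middle position contributes zero by cuspidality. The other two give the two-term formula of \cite[\S2]{JLZ}. In our coordinates, the constant term of $E_n(\cdot,s;\Psi)$ at $(Z,g)$ is
\begin{equation}\label{eq:CT}
y^{s-\mu/2}E_{n-1}(Z',s;\Psi^g)+y^{n+r-s-\mu/2}E_{n-1}\bigl(Z',s-1;(U(s)\Psi)^g\bigr).
\end{equation}
Here $Z'$ is the lower right block of degree $n-1$, and $y=\prod_v\det Y_v/\det Y_v'$. The superscript $g$ denotes right translation by $g$ followed by restriction to $G_{n-1}$. By the proof of Lemma~\ref{lem:K}, both restrictions are sections of weight $\rho_{n-1}$.

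\begin{lem}\label{lem:rank1}
Let $j\ge0$ be an integer with $z_j=\mu/2-j-r-\frac12>0$. On sections of weight $\rho_n$, the operator $M(z)$ vanishes at $z_j$ to order at least $d$. The only exception is when $z_j=\frac12$ and $\chi$ is conjugate self-dual, and then the order is at least $d-1$.
\end{lem}
\begin{proof}
By restriction we may assume that $n=r+1$. For $i\ge0$, subtract $i$ from $\kappa_v$ and $\nu_v$, and add $i$ to all $r$ entries of $\bk_v$ and $\bl_v$. This leaves $\rho_r$ and $\chi$ unchanged. It replaces $\mu$ by $\mu-2i$, and $\rho_n$ by a weight $\rho^{(i)}$ whose two last entries are lowered by $i$.

Fix $v\in\ba$. By Lemma~\ref{lem:K}, the corresponding $K_{n,v}$-type $\tau_i$ occurs exactly once in the local induced representation. Its section is $y^{z-z_i}f(Z_*)$, which $X\in\pp_v^-$ multiplies by $(z-z_i)X(\log y)$. After restriction to $K_{n,v}$, the action of $\pp_v^-$ on $\tau_i$ is therefore $(z-z_i)D_i$, with $D_i\ne0$ independent of $z$.

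The constituents of $\pp_v^-\otimes\tau_i$ arise by lowering one entry in each half of the weight. Lowering one of the first $r$ entries gives a type which does not occur, by the eigenvalue argument in Lemma~\ref{lem:K}. So $D_i$ maps onto $\tau_{i+1}$.

Let $m_i(z)$ be the scalar by which the local intertwining operator acts on $\tau_i$. This operator commutes with $\pp_v^-$ and changes $z$ to $-z$. Hence $(z-z_i)m_{i+1}=-(z+z_i)m_i$, and
\[
m_0(z)=\pm m_{j+1}(z)\prod_{i=0}^j\frac{z-z_i}{z+z_i}.
\]
The product has a simple zero at $z_j$, and it occurs at each of the $d$ infinite places. By (E3), it remains to show that Eisenstein series of weight $\rho^{(j+1)}$ have no pole at $z_j$ when $z_j>\frac12$.

Put $\Delta=-\sum_a\overline X_aX_a$, for an orthonormal basis $(X_a)$ of $\pp_v^-$. It acts on $\tau_{j+1}$ by a scalar which is polynomial in $z$. For imaginary $z$ the induced representation is unitary, so this scalar is $c|z-z_{j+1}|^2=c(z_{j+1}^2-z^2)$ with $c>0$. The last expression is thus valid for all $z$. At $z=z_j$ it equals $c(1-2z_j)<0$. A residue $R$ is square integrable, so $(\Delta R,R)=\sum_a\|X_aR\|^2\ge0$. Hence $R=0$.
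\end{proof}

\begin{prop}\label{prop:reg}
Let $0\le r\le n$. The series $E_n(\cdot,s;\Psi)$ is regular at every $s_1\in\mu/2-\Z_{\ge0}$ with $2s_1\ge n+r$. If $\mu\ge n+r$, its value at $\mu/2$ is nearly holomorphic, and it is holomorphic outside the case \eqref{eq:exc}.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=r$ being trivial. If $2s_1=n+r$, regularity follows from (E2). Evaluation at $s_1$ then commutes with $\pp^-$, so the value is holomorphic if $s_1=\mu/2$.

Let $2s_1\ge n+r+1$, so that $z\ge p/2$ at $s_1$. In particular $z=\frac12$ forces $p=1$, in which case $M'=1$. By Lemma~\ref{lem:rank1} and the description of $M'$, the section $U(s)\Psi$ has order at least $d-1\ge0$ at $s_1$. The order is at least $d$ unless $2s_1=n+r+1$ and $\chi$ is conjugate self-dual. Both terms of \eqref{eq:CT} are regular at $s_1$ by induction, and (E1) gives the first assertion.

Now let $s_1=\mu/2$. The first term of \eqref{eq:CT} is holomorphic by induction, since $\mu\ge(n-1)+r+2$. Outside the case \eqref{eq:exc} the second term vanishes, and (E1) shows that $\pp^-$ kills the value.

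In the case \eqref{eq:exc}, the point $s_1-1$ lies on the unitary axis for $G_{n-1}$. By (E2), the summation which produces the second term from $U(s_1)\Psi$ commutes with the Lie algebra of $G_n$. By Lemma~\ref{lem:K}, the function $(U(s_1)\Psi)(Z,g)$ is $\det Y_*/\det Y$ times a holomorphic function. This quotient is a minor of $Y^{-1}$. So a power of $\pp^-$ kills \eqref{eq:CT}, and by (E1) it kills the value.
\end{proof}

For the small weights we need a result on the Siegel series. Its first part goes back to Shimura \cite{Sh2}.

\begin{lem}\label{lem:low}
Let $m>\mu$.

\textup{(1)} A Siegel Eisenstein series of degree $m$ and scalar weight has at most a simple pole at $s=m-\mu/2$, and the residue is holomorphic.

\textup{(2)} If $\chi_0=\chi_{E/F}^\mu$, then $e_\N(s)E_m(s)$ is regular at $\mu/2$, and its value is holomorphic.
\end{lem}
\begin{proof}
(1) Take $r=0$, so that $M(z)$ converges for $z>\frac12$. We first claim that, in any degree $m$, the series is regular at each $s\in\mu/2+\Z$ with $s>\max(\mu/2,m-\mu/2)$. At such a point $2s\ge m+2$ and $z\ge1$, so $U(s)$ is regular. Both terms of \eqref{eq:CT} are then regular by induction on $m$, unless $s-1=\mu/2$. In that case $\mu\ge m$, and Proposition~\ref{prop:reg} applies to the second term. The claim follows from (E1).

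At $s=m-\mu/2$, the first term of \eqref{eq:CT} is regular by the claim, and the exponent of $y$ in the second term is zero. If $m=\mu+1$, then $U(s)$ has at most a simple pole, and the series of degree $m-1$ is regular and holomorphic at $s-1=\mu/2$. If $m\ge\mu+2$, then $U(s)$ is regular, and we use induction on $m$. In both cases (E1) gives the assertion.

(2) We use the functional equation $E_m(s)=E_m(\cdot,m-s;\mathcal M(s)\varepsilon_m)$, where $\mathcal M(s)$ is the Siegel intertwining operator. Put
\[
a(s)=\prod_{i=0}^{m-1}L(2s-2m+1+i,\chi_{E/F}^{\mu+i}),\qquad b(s)=\prod_{i=0}^{m-1}L(2s-i,\chi_{E/F}^{\mu+i}).
\]
The local factors of $\mathcal M(s)\varepsilon_m$ are as follows.
\begin{itemize}
\item The finite places prime to $\N$ contribute $a^{(\N)}(s)/b^{(\N)}(s)$, by the Gindikin--Karpelevich formula; see \cite[\S\S13, 19]{Sh3}.
\item At $v\mid\N$, the local operator divided by $a_v(s)$ is entire \cite{KS,Tan}.
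\item Each infinite place contributes $\Gamma_m(2s-m)/(\Gamma_m(\alpha)\Gamma_m(\beta))$, times an entire function without zeros \cite[\S1]{Sh1}.
\end{itemize}
At $s=\mu/2$ all arguments in $a(s)$ are negative, so $a^{(\N)}$ and the $a_v$ are regular. The gamma factors together have a zero of order $d(m-\mu)$.

In $b^{(\N)}$, the factors with $i<\mu$ are finite and nonzero at $\mu/2$. Each factor with $i>\mu$ has a trivial zero of order $d$. The factor with $i=\mu$ is $e_\N(s)\zeta_F(2s-\mu)$, and $\zeta_F$ has order $d-1$ at $0$. Thus $b^{(\N)}/e_\N$ has order $d(m-\mu)-1$. It follows that the section $e_\N(s)\mathcal M(s)\varepsilon_m$ vanishes at $\mu/2$. Now apply (1).
\end{proof}

\subsection{Specialization of the formula}

\begin{proof}[Proof of Theorem B]
Summing \eqref{eq:cov} over $P_{n+r,0}(F)\backslash G_{n+r}(F)$ expresses $\cE$ through a Siegel series of scalar weight. One divides that series by $\det(\operatorname{Im}\cZ)^\beta$, applies $\bP_s(\partial)$, multiplies back, and restricts to block diagonal $\cZ$. In (1) and (2) the polynomial $\bP_s$ is regular at $\mu/2$, where $\beta=0$. So $\cE$ inherits regularity and holomorphy at $\mu/2$ from the scalar series. The same holds for any other choice of flat sections at the finite places.

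(1) The assertions on $[f]^n$ follow from Proposition~\ref{prop:reg}, and they imply those on $A_{\Kl}^{\prim}$. The same proposition for Siegel series shows that $\cE$ is regular at $\mu/2$. This applies also with $n$ replaced by $r$, so Theorem~\ref{thm:pull} shows that $C(s,f)$ is regular.

Choose a finite set $S$ of finite places prime to $\N$ such that, at the remaining finite $v\nmid\N$, we have $\cP_v=\{L_v\}$ and
\[
W_v(L_v)=\prod_{a=0}^{n-1}L_v(2s-a,\chi_0\chi_{E/F}^a)^{-1};
\]
see \cite[\S13]{Sh3}. Since $\mu>n$, the product of these factors is regular and nonzero at $\mu/2$, and so is each $a_v(T,s)$. The $W_v^{\prim}$ are entire. By \eqref{eq:Si}, $A_{\Si}^{\prim}$ is regular.

Since $A_{\Si}^{\prim}$ may vanish, $\Phi_{\gamma,T}$ needs a separate argument. For $v\in S$, replace $\varphi_v$ by its restriction to
\[
P_{n+r,0}(F_v)\,\bw\bigl(\Her_n(\OO_v),\M_{n,r}(\OO_v)\bigr)\,\iota(1,K_{r,v}).
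\]
This set is compact and open modulo $P_{n+r,0}(F_v)$, by the parametrization in Lemma~\ref{lem:unf}. For $g=t(c_v)$ and $h\in K_{r,v}$, the integrand in \eqref{eq:FJ} is now supported where $c_v^{-1}X$ and $c_v^{-1}Bc_v^{*-1}$ are integral. There it is constant, because $T$ is integral on $L$. The integral is therefore $\cF_v^\circ$ times an entire function of $s$ without zeros.

Let $\cE'$ be the resulting kernel. The proof of Theorem~A gives
\[
\Phi_{\gamma,T}(h,s)=c(s)\lim_{Y^{-1}\to0}A_{\cE'(\cdot,h,s)}(Y,\gamma,T),
\]
with $c(s)$ regular at $\mu/2$. The convergence is uniform for $s$ on a small circle around $\mu/2$, and locally uniform in $h$. As $\cE'$ is regular inside the circle, so is $\Phi_{\gamma,T}$. Outside the case \eqref{eq:exc}, its value is a locally uniform limit of holomorphic functions, and so is holomorphic.

(2) By Lemma~\ref{lem:low}(2), $e_\N(s)\cE(g,h,s)$ is regular at $\mu/2$ with holomorphic value. By Theorem~\ref{thm:pull}, the same holds for $e_\N(s)C(s,f)[f]^n(s)$. Its primitive coefficients are given by Theorem~A.

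(3) Let $\mu<n+r$, and suppose that the leading coefficient $R$ is holomorphic. Consider its constant term along the standard parabolic subgroup with Levi factor $\GL_1^p\times G_r$. This is holomorphic and invariant under $U_{n,r}(\A_\infty)$. Invariance under translations shows that it depends only on $Z_*$. Invariance under the elements $t\sm{1&X\\0&1}$ then shows that it takes values in $V_r$. Hence its only exponent is $\lambda_i=\mu/2-n+i-\frac12$. For $1\le j\le p$ we have
\[
\lambda_1+\dots+\lambda_j=\tfrac j2(\mu-2n+j)<0 .
\]
By Langlands' criterion \cite[I.4.11]{MW}, $R$ is square integrable.

Let $v\nmid\N$ be split in $E$. Then $R$ is a spherical Hecke eigenform at $v$. Its Satake parameters are those of $\pi_v$, together with $x_1q_v^{-\lambda_i}$ and $x_2^{-1}q_v^{\lambda_i}$ for $1\le i\le p$. Here $|x_1|=|x_2|=1$, and $x_1x_2$ is the value of $\chi_0$ at a uniformizer. By unitarity, both the whole multiset and that of $\pi_v$ are stable under $x\mapsto\bar x^{-1}$. So the $2p$ additional parameters are stable as well.

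Since $\lambda_1+\lambda_p<0$, the unique one of largest modulus is $x_1q_v^{-\lambda_1}$, and the unique one of smallest modulus is $x_2^{-1}q_v^{\lambda_1}$. Hence $x_1x_2=1$. Thus $\chi_0\circ N_{E/F}$ is trivial at a set of places of $E$ of density one, and $\chi$ is conjugate self-dual.
\end{proof}

\subsection{Examples}\label{ss:examples}
The following examples show that the first two changes described in the introduction are necessary. In both, $F=\Q$, $n=2$, $r=1$, the weight is scalar, and $s=\mu/2$ with $\mu$ large.

\begin{ex}
The sum in \cite[Definition~4.3]{Tak} does not contain the factor $\eta_s(\det h_M)^{-1}$. To see that it is needed, take $E=\Q(\sqrt{-3})$, $\N=(1)$, $\chi=1$, $\kappa=\nu$, $\gamma=1$ and $T=\diag(1,4)$. Let $f$ come from a normalized eigenform $\sum a(q)\be(qz)$ of weight $\mu$ and level one. Then $\cP=\{L,M\}$, with $L=\OO_E^2$ and $M=\OO_E\oplus\frac12\OO_E$, and $\eta_s(\det h_M)=2^\mu$.

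Index the coefficients by the two lattices, and write $R(L)$ and $R(M)$ for the two Petersson products. Unfolding gives
\[
R(N)=c\sum_{0\ne x\in N}a(T[x])\,T[x]^{1-\mu}\qquad(N=L,M),
\]
with the same $c\ne0$. By Deligne's bound, as $\mu\to\infty$ the two sums tend to the numbers of vectors with $T[x]=1$, which are $6$ and $12$. So $R(L)\ne R(M)$ for large $\mu$. Also $A_{\Si}(M)\ne0$ for large $\mu$. Theorem~A, applied to both lattices, gives
\begin{multline*}
C(\mu/2,f)\bigl(A_{\Kl}(L)-A_{\Kl}(M)\bigr)-\bigl(A_{\Si}(L)-A_{\Si}(M)\bigr)R(L)\\
=(1-2^{-\mu})A_{\Si}(M)\bigl(R(L)-R(M)\bigr)\ne0 .
\end{multline*}
Thus the formula fails for the unweighted M\"obius sum.
\end{ex}

\begin{ex}
The cusp $\gamma^\circ$ cannot be replaced by $\gamma$, for any choice of $\Phi_{\gamma,T}$. Let $\N\ne(1)$, and take $f$ with $f(z+1,1)\not\equiv f(z,1)$. Put $H(Z)=[f]^2(\mu/2)(Z,1)$ and $B_0=\diag(0,1)$. The Siegel operator takes $H(Z+B_0)-H(Z)$ to $f(z+1,1)-f(z,1)$, so this difference is a nonzero modular form. Its weight is not singular, so it has a nonzero coefficient at some $T>0$. For this $T$ we have $A_{\Kl}(1,T)\ne0$ and $\tr(TB_0)\notin\Z$. By inversion, $A_{\Kl}^{\prim}(t(h_M),T)\ne0$ for some $M\in\cP$.

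The number $\tr(TB_0)$ is nonintegral at some $v\mid\N$. But $\varepsilon_{2,v}$ is right invariant under $n(B_0)$. Hence $A_{\Si}(g,T)=0$ whenever $g_v=1$, and in particular $A_{\Si}^{\prim}(t(h_M),T)=0$.
\end{ex}

\begin{thebibliography}{99}
\bibitem{BK} J.~Bernstein and B.~Kr\"otz, \emph{Smooth Fr\'echet globalizations of Harish-Chandra modules}, Israel J. Math. 199 (2014).
\bibitem{Bo1} S.~B\"ocherer, \emph{\"Uber die Fourier-Jacobi-Entwicklung Siegelscher Eisensteinreihen}, Math. Z. 183 (1983).
\bibitem{Bo2} S.~B\"ocherer, \emph{\"Uber die Funktionalgleichung automorpher $L$-Funktionen zur Siegelschen Modulgruppe}, J. Reine Angew. Math. 362 (1985).
\bibitem{BR} S.~B\"ocherer and S.~Raghavan, \emph{On Fourier coefficients of Siegel modular forms}, J. Reine Angew. Math. 384 (1988).
\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford Univ. Press, 1994.
\bibitem{HC} Harish-Chandra, \emph{Representations of semisimple Lie groups VI}, Amer. J. Math. 78 (1956).
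\bibitem{Ibu} T.~Ibukiyama, \emph{On differential operators on automorphic forms and invariant pluri-harmonic polynomials}, Comment. Math. Univ. St. Pauli 48 (1999).
\bibitem{Ike} T.~Ikeda, \emph{On the theory of Jacobi forms and Fourier--Jacobi coefficients of Eisenstein series}, J. Math. Kyoto Univ. 34 (1994).
\bibitem{JLZ} D.~Jiang, B.~Liu and L.~Zhang, \emph{Poles of certain residual Eisenstein series of classical groups}, Pacific J. Math. 264 (2013).
\bibitem{Kar} M.~Karel, \emph{Functional equations of Whittaker functions on $p$-adic groups}, Amer. J. Math. 101 (1979).
\bibitem{Kud} S.~Kudla, \emph{Splitting metaplectic covers of dual reductive pairs}, Israel J. Math. 87 (1994).
\bibitem{KS} S.~Kudla and W.~J.~Sweet, \emph{Degenerate principal series representations for $\mathrm U(n,n)$}, Israel J. Math. 98 (1997).
\bibitem{Lap} E.~Lapid, \emph{A remark on Eisenstein series}, in: Eisenstein Series and Applications, Progr. Math. 258, Birkh\"auser, 2008.
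\bibitem{Liu} Z.~Liu, \emph{Ordinary families of Klingen Eisenstein series on symplectic groups}, preprint.
\bibitem{Miz} S.~Mizumoto, \emph{Fourier coefficients of generalized Eisenstein series of degree two I}, Invent. Math. 65 (1981).
\bibitem{MW} C.~M\oe glin and J.-L.~Waldspurger, \emph{Spectral Decomposition and Eisenstein Series}, Cambridge Univ. Press, 1995.
\bibitem{Sh1} G.~Shimura, \emph{Confluent hypergeometric functions on tube domains}, Math. Ann. 260 (1982).
\bibitem{Sh2} G.~Shimura, \emph{On Eisenstein series}, Duke Math. J. 50 (1983).
\bibitem{Sh3} G.~Shimura, \emph{Euler Products and Eisenstein Series}, CBMS 93, Amer. Math. Soc., 1997.
\bibitem{Sh4} G.~Shimura, \emph{Arithmeticity in the Theory of Automorphic Forms}, Amer. Math. Soc., 2000.
\bibitem{SU} C.~Skinner and E.~Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. 195 (2014).
\bibitem{TakP} N.~Takeda, \emph{Pullback formula for vector-valued Hermitian modular forms on $\mathrm U_{n,n}$}, arXiv:2412.06532; numbering as cited in \cite{Tak}.
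\bibitem{TakD} N.~Takeda, \emph{Differential operators on Hermitian modular forms on $\mathrm U(n,n)$}, arXiv:2506.18236.
\bibitem{Tak} N.~Takeda, \emph{Primitive Fourier coefficients of Hermitian Klingen--Eisenstein series}, arXiv:2610.08370.
\bibitem{Tan} V.~Tan, \emph{Poles of Siegel Eisenstein series on $\mathrm U(n,n)$}, Canad. J. Math. 51 (1999).
\bibitem{Wei} R.~Weissauer, \emph{Stabile Modulformen und Eisensteinreihen}, Lecture Notes in Math. 1219, Springer, 1986.
\end{thebibliography}
\end{document}
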